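# Extension of Bertrand's theorem to three values of the angular momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertrand's theorem assumes closed orbits for a continuum of angular momenta. Here it is extended to three values, with no assumption on the functional form of the potential. If a confining central potential has only closed orbits for three angular momenta, it is the isotropic oscillator plus $b/r^2$. For a nonconfining potential, closure of the bounded orbits forces a Coulomb or Hénon-type potential plus $b/r^2$, provided the three values lie in a window of explicit width. Two values do not suffice in either case, and the window cannot be widened by more than a constant factor.

PACS number(s): 45.20.-d; 45.50.Pk

## I. Introduction

A particle bound in a central field oscillates between two apsidal distances. Its orbit closes only if the angle swept between them is a rational multiple of $\pi$. According to Bertrand's theorem [1], *this happens for all bounded orbits only in the Coulomb potential and the isotropic harmonic oscillator*. The hypothesis involves a continuum of angular momenta $L$, as do the later proofs based on the inverse problem for the period [2–4].

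Wu and Zeng [5] asked for closed orbits only at suitable values of $L$. Within the family $V=ar^\nu+b/r^2$ they found that $\nu$ must be $-1$ or $2$. Outside this family there are further examples. Hénon's isochrone potentials [6] are those whose apsidal angle is independent of the energy for every $L$ [7,8], but this characterization again uses a continuum. A single $L$ fixes only the width of the effective potential and leaves an arbitrary function free [3,9]. In the complementary problem, where the energy is fixed and $L$ varies, Asselle and Baranzini [10] constructed deformations of the Kepler potential at one or several energies and discussed rigidity at nearby energies. We know of no result that determines a general potential from closed orbits at finitely many $L$.

Let the mass be 1 and let $V$ be of class $C^2$ on $0<r<\infty$. We call $V$ *confining* if $V\to+\infty$ as $r\to\infty$. An orbit is *bounded* if $r$ stays in a compact subinterval of $(0,\infty)$. A value $L>0$ is *closing* if it admits a noncircular bounded orbit and all its bounded orbits are closed. These orbits then have a common apsidal angle $\pi/\kappa$. We prove the following.

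**(A)** *A confining potential with three closing values is*
$$V=Ar^2+\frac b{r^2}+V_0,\qquad A>0. \tag{1}$$

**(B)** *Let a nonconfining potential have closing values $L_1>L_2>L_3$ with*
$$L_1^2-L_3^2\le\tfrac1{40}\min(\kappa_1^2L_1^2,\ \kappa_3^2L_3^2). \tag{2}$$
*Then, throughout the region covered by their bounded orbits,*
$$V=-A\,\frac{\sqrt{r^2+B}}{r^2}+\frac b{r^2}+V_0,\qquad A>0. \tag{3}$$

**(C)** *Any two values of $L$ are closing for infinitely many smooth potentials, both confining and nonconfining, which are not of the form (1) or (3). Statement (B) is false if $1/40$ is replaced by a number greater than 1. Without a condition on the spacing, no finite number of closing values implies (3).*

Up to the term $b/r^2$, (3) is the Coulomb potential for $B=0$, Hénon's potential for $B>0$, and the hollowed isochrone potential [8] for $B<0$.

In the plane $(r^{-2},V)$, the apsides of an orbit are the ends of a chord of slope $-L^2/2$. The problem therefore resembles the recovery of a convex curve from its chords in finitely many directions [11]. From that subject we borrow the idea of following the intersections of two curves along common chords.

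In sect. II the closure condition is written as a functional equation. In sect. III a comparison potential is fitted to $L_1$ and $L_3$, and in sect. IV the value $L_2$ is shown to force $V$ to equal it. Statement (C) is proved in sect. V, and sect. VI is a summary.

## II. Closed orbits for one angular momentum

Put $u=1/r$, $w(u)=V(1/u)$ and $\lambda=L^2/2$. The orbit equation and the apsidal angle are
$$\lambda\Big(\frac{du}{d\theta}\Big)^2+U(u)=E,\qquad U=w+\lambda u^2,\qquad \Theta(E)=\int_{u_-}^{u_+}\frac{\sqrt\lambda\,du}{\sqrt{E-U}}. \tag{4}$$

Let $L$ be closing. Call a component of $\{U<E\}$ an *allowed interval* if its closure is compact in $(0,\infty)$. At its ends $U'\ne0$, since otherwise a bounded orbit would spiral towards a circle.

Let $U$ attain its minimum $e$ over an allowed interval at $a$, and let $a'$ be another critical point in that interval. Then $U=e$ between $a$ and $a'$. Otherwise the maximum point between them nearest to $a$ would be a critical end of a smaller allowed interval. Hence $\Theta$ is continuous for $E>e$. Being a rational multiple of $\pi$, it is a constant $\pi/\kappa$.

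Multiplying $\Theta(E')$ by $(E-E')^{-1/2}$ and integrating over $e<E'<E$, as in [9], gives
$$E-e=k(u_+-u_-)^2,\qquad k=\lambda\kappa^2/4. \tag{5}$$
In particular, the minimum is attained at a single point.

Let $I$ be the union of the allowed intervals containing $a$. If its left end were positive, (5) would make $I$ itself an allowed interval, which could be enlarged because $U'\neq0$ at its ends. Thus $I=(0,R)$. Since $a$ is then the smallest critical point of $U$, all noncircular bounded orbits lie in $I$. Also $w(0+)=e+kR^2$, so $R=\infty$ exactly when $V$ is confining.

Let $\sigma$ be the involution of $I$ which exchanges the two turning points. For $u\ne a$ we have $\sigma'(u)=U'(u)/U'(\sigma u)<0$. Equation (5) takes the form familiar for isochronous oscillators [12]:
$$U(u)=e+k\,d(u)^2,\qquad d(u)=u-\sigma u. \tag{6}$$
For $0\le\delta<R$, the set $\{|d|\le\delta\}$ is an interval of length $\delta$. Therefore
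$$\int_u^{\sigma u}\varphi(U)\,du'=\int_0^{\sigma u-u}\varphi(e+k\delta^2)\,d\delta\qquad(u\le a) \tag{7}$$
for continuous or nonnegative $\varphi$. A sublevel set minimizes $\int U$ among sets of the same length, so for every $[u,v]\subset I$,
$$\int_u^vU\,du'\ \ge\ e(v-u)+\tfrac13k(v-u)^3, \tag{8}$$
with equality if $v=\sigma u$.

Conversely, (7) shows that (6) implies $\Theta=\pi/\kappa$. From now on only (6) on $I=(0,R)$ is used, and $\kappa$ need not be rational.

If $\lambda_i>\lambda_j$, then $U_i-U_j=(\lambda_i-\lambda_j)u^2$ is positive and increasing, and vanishes as $u\to0$. Consequently
$$a_i<a_j,\qquad R_i\le R_j,\qquad \sigma_iu<\sigma_ju\quad(u\in I_i). \tag{9}$$

## III. The comparison potential

Put $\Lambda=\lambda_1-\lambda_3$, $K_i=k_i/\Lambda$ and $c^2=(e_1-e_3)/\Lambda$. Subtracting two of the equations (6), we get
$$K_1d_1^2-K_3d_3^2=u^2-c^2\qquad\text{on }I_1. \tag{10}$$
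At $u=a_1$ this gives
$$c^2>a_1^2+K_3(a_3-a_1)^2\ \ge\ \frac{K_3}{K_3+1}\,a_3^2 . \tag{11}$$
If $a_3<R_1$, we may also put $u=a_3$ and conclude that $a_1<c<a_3$.

We shall write $u=x(t)$, where $\ddot x=\omega x$ and $t$ is an auxiliary parameter. Let $s(t)$ be the solution with $s(0)=0$ and $\dot s(0)=1$. The products of solutions span the three-dimensional space $\mathcal P$ of solutions of $\dddot P=4\omega\dot P$. With $t_1=0$ and $t_3=1$, define
$$\bar a_i=x(t_i),\qquad \bar\sigma_i\,x(t)=x(2t_i-t),\qquad \bar d_i=x(t)-x(2t_i-t)=2\dot x(t_i)\,s(t-t_i). \tag{12}$$

Our aim is to find $x$, a potential $\bar w$ and a number $N\ge2$ with three properties.

- **(P1)** $x>0$ and $\dot x>0$ on $T=[-N-8,N+8]$, and $a_3<x(N)$.
- **(P2)** $\bar w(x(t))\in\mathcal P$, and $\bar U_i\equiv\bar w+\lambda_iu^2=e_i+k_i\bar d_i^{\,2}$ for $i=1,3$.
- **(P3)** $a_3<R_1$, and $x(T)$ has length less than $R_1$.

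By (P2), equation (10) also holds for the barred quantities, so $\bar a_1<c<\bar a_3$.

**(i) Confining potentials.** Here $R_i=\infty$ and $d_i/u\to1$ as $u\to\infty$. Thus (10) gives $K_1-K_3=1$, that is, $k_i=\lambda_i+b$ for $i=1,3$ with a common $b$. Since $e_1>e_3$, there are $A>0$ and $V_0$ with $e_i=V_0+2\sqrt{Ak_i}$. Take
$$\bar w=Au^{-2}+bu^2+V_0,\qquad \bar a_i=(A/k_i)^{1/4},\qquad x(t)=\bar a_1(\bar a_3/\bar a_1)^t .$$
Then $\bar\sigma_iu=\bar a_i^2/u$, and (P1)–(P3) hold for large $N$.

**(ii) Nonconfining potentials.** Condition (2) says that $K_1,K_3\ge10$. On $(a_1,R_1)$ we have $U_1'=2k_1d_1(1-\sigma_1')>2k_1d_1$. Hence $U_3'(R_1)\ge2(k_1-\Lambda)R_1>0$, and so $a_3<R_1$.

The limits $u\to0$ and $u\to R_1$ in (10) now give
$$K_1R_1^2=K_3R_3^2-c^2>(K_3-1)R_1^2,\qquad K_1R_1^2<(K_3+1)R_1^2 .$$
Therefore $|K_1-K_3|<1$.

For $-2\le\xi\le1$ put
$$\alpha=K_1+\sqrt{K_1^2-K_1\xi},\qquad \beta=K_3+\sqrt{K_3^2+K_3\xi}.$$
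Both exceed 18. At $\xi=1$, the bound $K_1<K_3+1$ gives $\alpha-\beta<1$. At $\xi=-2$, the bound $K_1>K_3-1$ gives $\alpha-\beta>\sqrt{K_3^2-1}-K_3>-\frac12$. Hence $\xi=2(\alpha-\beta)-1$ for some $\xi\in(-2,1)$. For this value,
$$\alpha^2=K_1(2\beta+1),\qquad \beta^2=K_3(2\alpha-1). \tag{13}$$

Define $C>0$ by
$$C^2=\Big(1-\frac1{2\alpha}\Big)\Big(1+\frac1{2\beta}\Big)=1+\frac{\xi}{4\alpha\beta}.$$
Let $\omega$ be the real root of $\cosh\sqrt\omega=C$ nearest to zero, and put $S=s(1)$. Then $\omega S^2=C^2-1$. Also $S$ lies between 1 and $C$, so $|SC-1|<0.002$.

Choose a solution $x$ with $x(0)>0$ and $Cx(1)=(1+\frac1{2\beta})x(0)$. It is positive on $[0,1]$, and
$$S\dot x(0)=x(1)-Cx(0)=\frac{x(1)}{2\alpha},\qquad S\dot x(1)=Cx(1)-x(0)=\frac{x(0)}{2\beta}. \tag{14}$$
For $G=K_1\bar d_1^{\,2}-K_3\bar d_3^{\,2}-x^2\in\mathcal P$, equations (12)–(14) give
$$\tfrac12\dot G(0)=4K_3SC\,\dot x(1)^2-x(0)\dot x(0)=0,$$
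$$\tfrac12\dot G(1)=4K_1SC\,\dot x(0)^2-x(1)\dot x(1)=0 .$$
The first equation makes $\dot G$ a multiple of $s(2t)$. Since $s(2)=2SC\ne0$, the second shows that $G$ is constant. As $G(0)<0$, we can scale $x$ so that $G=-c^2$. Then $\bar w=e_1+k_1\bar d_1^{\,2}-\lambda_1x^2$ satisfies (P2).

It remains to check (P1) and (P3), with $N=4$. Put $y=\dot x/x$. By (13) and (14), $y(0)y(1)=h^2$, where
$$h=\frac1{2S\sqrt{\alpha\beta}}=\frac1{4SC\sqrt{K_1K_3}}<\frac1{39}.$$
Thus $y(t_*)=h$ for some $t_*\in[0,1]$. Moreover $\omega=\xi h^2$, so $\dot y=\xi h^2-y^2$, and $y$ can cross the value $h$ only downwards.

For $t\ge t_*$ we have $\dot y\ge-3h^2$ as long as $y>0$. For $t\le t_*$ we have $\frac{d}{dt}(1/y)\le3$ as long as $y$ is finite. Hence
$$h\big[1-3h(t-t_*)\big]\le y\le h\qquad(0\le t-t_*\le13),$$
$$h\le y\le\frac h{1-3h(t_*-t)}\qquad(0\le t_*-t\le13).$$
So $x$ and $\dot x$ are positive on $T=[-12,12]$.

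From (11) and $K_1<1.1K_3$ we find
$$\ln\frac{a_3}{c}<\frac1{2K_3}<2.2h,\qquad\text{whereas}\qquad \ln\frac{x(4)}{x(1)}\ge\int_1^4h(1-3ht)\,dt>2.4h .$$
Since $c<x(1)$, it follows that $a_3<x(4)$. Finally,
$$x(12)-x(-12)=2\dot x(0)s(12)\le\frac{2\sinh 12h}{1-3h}\,x(0)<0.7\,x(0)<c<R_1 .$$

Thus *a comparison potential with (P1)–(P3) exists under the hypotheses of (A) and under those of (B)*.

## IV. Extension of Bertrand's theorem

The function $\bar U_2=\bar w+\lambda_2u^2$ is a convex combination of $\bar U_1$ and $\bar U_3$. Its derivative is negative at $t=0$ and positive at $t=1$, so it vanishes at some $t_2\in(0,1)$. An element of $\mathcal P$ which is stationary at $t_2$ is a combination of 1 and $s(t-t_2)^2$. Extending (12) to $i=2$, we therefore have
$$\bar U_2=\bar e_2+\bar k_2\bar d_2^{\,2},\qquad \bar k_2>0 .$$
For $-N-6\le t\le N+8$, all three reflected parameters $2t_i-t$ lie in $T$. In this range, (7), (8) and the ordering of the involutions in (9) also hold for the barred quantities.

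We must show that $f=w-\bar w=U_i-\bar U_i$ vanishes. Two facts hold whenever $U_i$ and $\bar U_i$ have the same constants $e_i,k_i$, for points of $I_i$ in the above range. First, the minimum values are equal, so
$$f(a_i)\le0\le f(\bar a_i), \tag{15}$$
with strict inequalities if $a_i\ne\bar a_i$. Second, let $z$ be a zero of $f$ lying strictly on the same side of $a_i$ and $\bar a_i$. Then $d_i(z)$ and $\bar d_i(z)$ have the same square and the same sign, so
$$\sigma_iz=\bar\sigma_iz,\qquad f(\sigma_iz)=0. \tag{16}$$

**(i) A chain of zeros.** If $R_1<\infty$, then $f>0$ on $[R_1,R_3]\cap x(T)$. Indeed, $U_1$ increases on $[a_3,R_3]$, so (P3) gives $U_1\ge e_1+k_1R_1^2>\bar U_1$ there. Every zero of $f$ in $I_3$ therefore lies in $I_1$.

By (15), there is a zero $v_0\in I_1$ between $a_3$ and $\bar a_3$. (If $\bar a_3\ge R_1$, use $f(R_1)>0$.) Write $v_0=x(\tau)$. Then $v_0>c$ and $0<\tau<N$. Repeated use of (16) gives the zeros
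$$u_n=\sigma_1v_n=x(-\tau-2n),\qquad v_{n+1}=\sigma_3u_n=x(\tau+2n+2),\qquad n=0,1,2,3 .$$
The interval $\Omega=[u_3,v_4]$ lies in $I_1$ and in the range specified above. All six minima $a_i,\bar a_i$ lie in $(u_0,v_1)$.

**(ii) The constants for $L_2$ agree.** Let $F$ be a primitive of $f$. Put $D_1=D_3=0$ and
$$D_2(\delta)=(e_2-\bar e_2)\delta+\tfrac13(k_2-\bar k_2)\delta^3 .$$
Apply (8) to both potentials, noting which of them gives equality. For $u\in[u_3,u_0]$ this yields
$$F(\sigma_iu)-F(u)\le D_i(\sigma_iu-u),\qquad F(\bar\sigma_iu)-F(u)\ge D_i(\bar\sigma_iu-u). \tag{17}$$

For $i=1,3$ these inequalities read $F(\sigma_iu)\le F(u)\le F(\bar\sigma_iu)$. For $n=0,1,2$, both $\sigma_1$ and $\bar\sigma_1$ map $[u_{n+1},u_n]$ onto $[v_n,v_{n+1}]$. Both $\sigma_3$ and $\bar\sigma_3$ map it onto $[v_{n+1},v_{n+2}]$. Hence $F$ has the same minimum $m$ and the same maximum $M$ on all seven of these intervals.

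By (9), $\sigma_2$ and $\bar\sigma_2$ map $[u_{n+1},u_n]$ into $(v_n,v_{n+2})$. Choose $u\in[u_{n+1},u_n]$ with $F(u)=m$ in the first inequality (17), and with $F(u)=M$ in the second. We find that $D_2$ takes a nonnegative and a nonpositive value on
$$(v_n-u_n,\ v_{n+2}-u_{n+1}).$$
These intervals are disjoint for $n=0$ and $n=2$, so $D_2$ has two positive zeros. Since $D_2/\delta$ is affine in $\delta^2$, we get $e_2=\bar e_2$ and $k_2=\bar k_2$. Thus (15) and (16) also hold for $i=2$.

**(iii) A closed hexagon of zeros.** Between $a_i$ and $\bar a_i$, one of $U_i,\bar U_i$ increases and the other decreases. So $f$ is strictly monotone there and has exactly one zero $\zeta_i$ in that closed interval. Note that $u_0<\zeta_1<c<\zeta_3=v_0$.

On the set $Z$ of zeros of $f$ in $\Omega$, define
$$\hat\sigma_i\zeta_i=\zeta_i,\qquad \hat\sigma_iz=\sigma_iz=\bar\sigma_iz\quad(z\ne\zeta_i).$$
Each $\hat\sigma_i$ takes zeros to zeros, strictly reverses their order, and is its own inverse wherever its image lies in $\Omega$.

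Let $\gamma=\hat\sigma_1\hat\sigma_2\hat\sigma_3$. Applying $\gamma$ twice to $v_1$ never uses an exceptional value $\hat\sigma_i\zeta_i$. It passes through the parameters
$$\tau+2,\quad-\tau,\quad\tau+2t_2,\quad-\tau-2t_2,\quad\tau+2+2t_2,\quad-\tau-2,\quad\tau+2 .$$
By monotonicity, $\gamma$ maps $Z\cap[\gamma v_1,v_1]$ into itself, with all intermediate points in $\Omega$. This set contains $\zeta_1$ and $\zeta_3$.

Except at three points at most, $\gamma$ is the reflection $t\to2-2t_2-t$. Hence $\gamma^2$ is strictly increasing and moves only finitely many points. A point which it moved would have an infinite monotone orbit, so $\gamma^2$ is the identity.

The point $\hat\sigma_2\zeta_3$ is either $\zeta_3$ or $\bar\sigma_2\zeta_3$, and in both cases it exceeds $\hat\sigma_1\zeta_3$. Therefore $\gamma\zeta_3<\zeta_3$. In the same way, $\gamma\zeta_1=\gamma^{-1}\zeta_1=\hat\sigma_3\hat\sigma_2\zeta_1>\zeta_1$. It follows that
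$$p\equiv\max(\zeta_1,\gamma\zeta_3)\ <\ q\equiv\min(\gamma\zeta_1,\zeta_3)=\gamma p .$$

Consider the intervals
$$H_{12}=[\hat\sigma_1q,\hat\sigma_1p],\qquad H_{13}=[p,q],\qquad H_{23}=[\hat\sigma_3q,\hat\sigma_3p].$$
They lie to the left of $\zeta_1$, between $\zeta_1$ and $\zeta_3$, and to the right of $\zeta_3$, respectively. Since $\gamma$ exchanges $p$ and $q$, each $\hat\sigma_i$ exchanges the ends of the two intervals which carry the index $i$.

**(iv) The function $f$ vanishes on these intervals.** The union of the two intervals with index $i$ is the difference of two intervals with ends of the form $z,\hat\sigma_iz$. Apply (7) to $U_i$ and $\bar U_i$, using a primitive of a continuous function $\varphi$. This gives
$$\sum_{H\text{ with index }i}\ \int_Hdu\int_0^{f(u)}\varphi\big(\bar U_i(u)+\eta\big)\,d\eta=0 . \tag{18}$$
With $\varphi=1$, these three equations imply $\int_Hf\,du=0$ for each of the three intervals.

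Let $u=x(t)$ lie in an interval with index $i$, and let $\eta$ lie between 0 and $f(u)$. Define $\rho_i\ge0$ by requiring that $x(t_i\pm\rho_i)$ be the turning points of $\bar U_i$ at the energy $\bar U_i(u)+\eta$. They exist in $\Omega$, because $u$ lies between two turning points common to $U_i$ and $\bar U_i$. Put
$$g_{12}=(t_2-\rho_2)-(t_1-\rho_1),$$
$$g_{13}=(t_1+\rho_1)-(t_3-\rho_3),$$
$$g_{23}=(t_3+\rho_3)-(t_2+\rho_2).$$
Each $\rho_i$ is a function of $\bar U_i+\eta$ and occurs twice with the same sign. The constant terms integrate to zero. Hence (18) yields
$$\sum_{i<j}\ \int_{H_{ij}}du\int_0^{f(u)}g_{ij}\,d\eta=0 . \tag{19}$$

We now show that *on $H_{ij}$ the function $g_{ij}$ has the sign of $\eta$*. By definition, $\rho_i-|t-t_i|$ has this sign. Moreover $f\ge0$ between $\zeta_i$ and $\bar a_i$. So when $\eta<0$, we have $t<t_1$ on $H_{12}$, $t_1<t<t_3$ on $H_{13}$, and $t>t_3$ on $H_{23}$. The claim for $g_{13}=\rho_1+\rho_3-(t_3-t_1)$ follows at once.

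On $H_{12}$, put $v=x(t_1-\rho_1)$. Then $u-v$ has the sign of $\eta$, and
$$\bar U_2(v)-\bar U_2\big(x(t_2-\rho_2)\big)=(\lambda_1-\lambda_2)(u^2-v^2).$$
Both arguments lie where $\bar U_2$ decreases, which proves the claim for $g_{12}$.

On $H_{23}$, put $v=x(t_3+\rho_3)$. Then $v-u$ has the sign of $\eta$, and
$$\bar U_2(v)-\bar U_2\big(x(t_2+\rho_2)\big)=(\lambda_2-\lambda_3)(v^2-u^2).$$
Both arguments lie where $\bar U_2$ increases, which proves the claim for $g_{23}$.

Every inner integral in (19) is therefore positive wherever $f\ne0$. Hence $f=0$ on all three intervals.

**(v) Continuation.** If $a_i\ne\bar a_i$, then $\zeta_i$ is an isolated zero. So on an interval of zeros $\hat\sigma_i=\bar\sigma_i$, and the image is again an interval of zeros.

Since $p=\zeta_1$ or $q=\zeta_3$, the parameters of $H_{13}$ fill $[0,2-2t_2]$ or $[1-2t_2,1]$. In the first case we repeatedly apply the translation $\bar\sigma_3\bar\sigma_2:t\to t+2-2t_2$. In the second we apply $\bar\sigma_1\bar\sigma_2:t\to t-2t_2$. This gives $f=0$ for $0\le t\le1$, and by reflection for $-1\le t\le2$. By (15), $a_i=\bar a_i$. Thus $w$ equals $\bar w$, and is analytic, near $[a_1,a_3]$.

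If $w$ is analytic near a point $u\ne a_i$ of $I_i$, then (6) shows that $\sigma_i$ is analytic there. Since $\sigma_i'\ne0$ and $U_i\circ\sigma_i=U_i$, the function $w$ is also analytic near $\sigma_iu$. The set $\Sigma\subset I_3$ of points where $w$ is not analytic is therefore preserved by $\sigma_3$, and by $\sigma_1$ where it is defined. It is closed in $I_3$ and misses $[a_1,a_3]$.

If $\Sigma$ were not empty, it would have a largest point $u<a_1$. Then $\sigma_1u>a_3$, and by (9) the point $\sigma_3\sigma_1u\in\Sigma$ would lie in $(u,a_3)$. This is impossible, so $w$ is analytic on $I_3$.

In the confining case, (1) follows. In the other case $\dot x^2-\omega x^2=(1-\xi)h^2x(t_*)^2$ is a positive constant, so $1,x^2,x\dot x$ form a basis of $\mathcal P$. Hence
$$\bar w=V_0+bu^2-Au\sqrt{1+Bu^2},$$
where $A\ne0$ because $U_1$ has an isolated minimum. The analytic function $(w-V_0-bu^2)/u$ has square $A^2(1+Bu^2)$ on $I_3$. It cannot vanish, since this polynomial has no double zero. The formula therefore holds on all of $I_3$, and $U_1'<0$ near $u=0$ gives $A>0$.

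We have thus proved (A) and (B): *three closing values force the potential (1) in the confining case and, under condition (2), the potential (3) for $r>1/R_3$ otherwise.* Since the rationality of $\kappa_i$ was not used, the same conclusions hold if the apsidal angle is merely independent of the energy on the three intervals $(0,R_i)$.

*Example 1:* For $V=ar^\nu+b/r^2$, a rescaling of $r$ carries (6) from one closing value to all nearby $L$, with $\kappa$ varying continuously. Three nearby values then give $\nu=2$ or $\nu=-1$, which is the result of [5].

*Example 2:* For the gravitational field of a spherical mass distribution, $rV''+2V'\ge0$. At a circular orbit this gives $\kappa^2=3+rV''/V'\ge1$. Hence any three closing values with $L_1\le1.01L_3$ force (1) or (3).

## V. Closed orbits for two angular momenta

Let $L_1>L_2$ be arbitrary. We deform one of the two potentials
$$\bar w=u^{-2}:\qquad k_i=\lambda_i,\quad a_i=\lambda_i^{-1/4},\quad \bar\sigma_iu=a_i^2/u;$$
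$$\bar w=-u:\qquad k_i=\lambda_i/4,\quad a_i=L_i^{-2},\quad \bar\sigma_iu=2a_i-u,$$
keeping $a_i$, $e_i$ and $k_i$ fixed. The images of $J=[a_1,a_2]$ under repeated application of $\bar\sigma_1$ and $\bar\sigma_2$ will be called cells. They tile the half-line in the first case and the whole line in the second.

On $J$ put $w=\bar w+\varepsilon\chi$, where $\chi\not\equiv0$ is smooth and vanishes near the ends. We extend $w$ outwards one cell at a time. On a cell where $w$ is known, solve (6) for the branch of $\sigma_i$ near $\bar\sigma_i$. Take $i=2$ on cells to the left of $J$, $i=1$ on cells to the right, and both on $J$.

This $\sigma_i$ equals $\bar\sigma_i$ near the ends of the cell. If $\sigma_i'<0$, it therefore maps the cell onto the same new cell as $\bar\sigma_i$ does. We extend $\sigma_i$ to that cell as an involution, and define $w$ there by $U_i(\sigma_iu)=U_i(u)$. Each cell is reached exactly once, and $w=\bar w$ near its ends, so $w$ is smooth. Any fixed finite number of steps is possible for small $\varepsilon$.

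**(i) The oscillator.** Here infinitely many steps are needed. Write $\sigma_iu=(1+\delta_i)a_i^2/u$, so that $\delta_i(\sigma_iu)=\delta_i(u)$. Equation (6) becomes
$$u^2w-1=\delta_i^2+2q_i\delta_i,\qquad q_i=1-u^2/a_i^2 . \tag{20}$$
Fix $0<\delta_*<(L_1-L_2)/(L_1+L_2)$. Take $\varepsilon$ so small that $|\delta_i|\le\delta_*$ and $\sigma_i'<0$ on $J$.

On any other cell, let $\sigma_j$ be the known map and $\sigma_i$ the new one. Then $|q_i|>|q_j|$ and $|q_i|\ge1-L_2/L_1>\delta_*$. The function $\delta^2+2q_i\delta$ has nonzero derivative for $|\delta|\le\delta_*$, and its values at $\pm|\delta_j|$ enclose $\delta_j^2+2q_j\delta_j$. So (20) has a smooth solution with $|\delta_i|\le|\delta_j|\le\delta_*$. Also, $\sigma_iu-u=(\delta_i+q_i)a_i^2/u$ has the sign of $q_i$.

Write $\sigma_i$ for $\sigma_iu$. Differentiating $w=e_i+\lambda_i(\sigma_i^2-2u\sigma_i)$ for $i=1,2$ gives
$$\lambda_1(\sigma_1-u)\sigma_1'-\lambda_2(\sigma_2-u)\sigma_2'=\frac{\sqrt{\lambda_1}(1+\delta_1)-\sqrt{\lambda_2}(1+\delta_2)}{u}>0 .$$
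On a left cell, $(\sigma_1-u)\sigma_1'\le0$ and $\sigma_2>u$, so $\sigma_2'<0$. On a right cell, $(\sigma_2-u)\sigma_2'\ge0$ and $\sigma_1<u$, so $\sigma_1'<0$.

The construction therefore never stops. It gives a smooth confining potential for which $L_1$ and $L_2$ are closing, with $\kappa=2$.

**(ii) The Coulomb potential.** Let $\chi$ also vanish near the point of $J$ which the reflections carry to $u=0$. Finitely many steps define $w$, $\sigma_1$ and $\sigma_2$ on $[0,2a_2]$, with $w=\bar w$ near $0$, $2a_1$ and $2a_2$. Keep this part and set $w=\bar w$ for $u\ge2a_2$. For small $\varepsilon$, we have $U_i'>0$ on $[2a_i,\infty)$. Hence $L_1$ and $L_2$ are closing, with $\kappa=1$.

Now let $L_3^2\le L_2^2/2$, so that $a_3\ge2a_2$. The deformation is compactly supported in $(0,a_3)$. One more step, using $\sigma_3$, redefines $w$ on $(a_3,2a_3)$ so that $L_3$ is closing too. For small $\varepsilon$, the values $L_1$ and $L_2$ remain closing. This can be repeated for any finite sequence with $L_{n+1}^2\le L_n^2/2$ for $n\ge2$.

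If $L_3^2=L_2^2/2$ and $L_1\to L_2$, the ratio $(L_1^2-L_3^2)/L_3^2$ tends to 1. So these examples satisfy (2) with any given constant greater than 1 in place of $1/40$.

In all these examples $w-\bar w$ vanishes on a subinterval of $J$ but not on all of $J$. So $w$ is not analytic there, and $V$ is not of the form (1) or (3). This proves (C): *two closing values leave an arbitrary function free, and the spacing condition in (B) cannot be dropped.*

## VI. Summary

The continuum of angular momenta in Bertrand's theorem has been replaced by three values, without the power-law assumption of Wu and Zeng. A confining potential with three closing values is the isotropic oscillator plus $b/r^2$. A nonconfining potential with three closing values satisfying (2) is a Coulomb or Hénon-type potential plus $b/r^2$, wherever the corresponding bounded orbits reach. The number three is optimal in both cases.

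The best constant in (2) lies between $1/40$ and 1 and is not determined here. The examples of sect. V are smooth but not analytic, and we have not decided whether analytic ones exist.
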